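\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rmrk}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\Ex}{\mathcal E}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\re}{Re}

\title[Optimality of regular sequence designs]{Optimality of regular sequence designs for the reconstruction of smooth or fractional Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Gaussian process of global smoothness $(r_0,\beta_0)$ is to be reconstructed from finitely many values, with the least integrated mean square error. We prove that a regular sequence design is asymptotically optimal among all designs, and we give the exact constant of the minimal error, in two cases: for every $\beta_0\in(0,1)$ once $r_0$ exceeds an absolute constant, and for $r_0=0$ with $\beta_0$ in a neighbourhood of $1/2$. Every asymptotically optimal design is then locally equidistant. The underlying result is exact: for the spectral density $|\xi|^{-2(r_0+\beta_0)-1}$, equal spacing is the unique minimizer of the mean kriging variance among all periodic designs of a given density.
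\end{abstract}

\maketitle

\section{Introduction}

One of the main reasons for estimating the smoothness of a Gaussian process is to decide where to observe it and how to interpolate it. The usual candidates for the sampling points are the regular sequence designs of \citet{SY66}, formed by the quantiles of a fixed density. \citet{BV} estimate the global smoothness $(r_0,\beta_0)$ from such designs and show that a plug-in interpolator has the optimal rate $n^{-(r_0+\beta_0)}$. A rate does not tell whether the design is the right one. Pairs of close points, for instance, reveal derivatives, and such a local pattern could lower the error by a constant factor.

For integration, \citet{Ri96} proved that no pattern does so under Sacks--Ylvisaker conditions of any order. Less is known for reconstruction. The optimal order of the error is classical, see \citet{Ri00} and \citet{PRW}. Constants are available within restricted classes: \citet[regular sequences, $\beta_0=1/2$]{Sp}, \citet[Chap.~3, kriging on a lattice]{St}, \citet{Se} and \citet[Hermite splines]{AS}. Optimality among all designs and all predictors was obtained by \citet{SC} and \citet{MG} for the Brownian smoothness $(0,1/2)$. There the Markov property splits the error into one convex term for each gap. For any other smoothness, the kriging error in a gap depends on all the points. We know of no published determination of the optimal constant in such a case.

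The aim of this paper is to settle the question for all sufficiently smooth processes, and for an interval of fractional processes around the Brownian case. In these two ranges we show that:
\begin{itemize}
\item[-] on the line, equal spacing is exactly optimal among periodic designs, whatever the number of points per period (Theorem~\ref{t31});
\item[-] on an interval, an explicit regular sequence is asymptotically optimal among all designs, with an explicit constant (Theorem~\ref{t41});
\item[-] every asymptotically optimal design has nearly the same gaps as this sequence, with $o(n)$ exceptions.
\end{itemize}
In particular, the problem is solved for the $r_0$-fold integrated Wiener process for all but finitely many $r_0$. The intermediate values of the smoothness are not covered, and the thresholds are not computed, see Remark~\ref{r31}.

Section~\ref{s2} describes the framework and the method. The results are stated in Sections~\ref{s3} and~\ref{s4} and proved in the Annexes.

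\section{The framework}\label{s2}

\subsection{The process and design}

Let $r_0\ge0$ be an integer and let $\beta_0\in(0,1)$. Put
$$\al=2(r_0+\beta_0)+1,\qquad T(\xi)=|\xi/\pi|^{\al}.$$
We write $\hat h(\xi)=\int h(s)e^{-i\xi s}\dd s$ and, for a weight $S\ge0$, $\|h\|_S^2=(2\pi)^{-1}\int S|\hat h|^2$. The Sobolev space $H=\{h:\|h\|_{1+T}<\infty\}$ consists of continuous functions. Let $X$ be a centered Gaussian process on $[0,1]$.

\begin{ass}\label{h21}
\begin{itemize}
\item[(i)] $X$ has $r_0$ derivatives in quadratic mean. For a positive continuous function $d_0$, uniformly as $|s-t|\to0$,
$$|s-t|^{-2\beta_0}\,\E\big(X^{(r_0)}(s)-X^{(r_0)}(t)\big)^2-d_0(t)\to0 .$$
We set $\lambda(t)=\pi^{-\al}\Gamma(2\beta_0+1)\sin(\pi\beta_0)\,d_0(t)$.
\item[(ii)] For each $\eta>0$ there is $\delta>0$ such that, if $t\in[0,1]$ and $h\in H$ is supported in $(0,1)\cap(t-\delta,t+\delta)$, then for all finite real combinations
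$$\Big|\sum_i a_ih(s_i)\Big|^2\le\frac{1+\eta}{\lambda(t)}\,\|h\|_T^2\,\var\Big(\sum_i a_iX(s_i)\Big).$$
\end{itemize}
\end{ass}

Condition (i) is the local stationarity used by \citet{BV}. It says that near $t$ the process resembles one with spectral density $\lambda(t)/T$. Condition (ii) is a sharp form of local nondeterminism, and it is used only for lower bounds. Both hold for the $r_0$-fold integrated fractional Brownian motion, for Mat\'ern processes with $\nu=r_0+\beta_0$, and for their products with smooth positive functions, see Lemma~\ref{l51}.

A design $\mathbf t_n$ consists of points $t_0<\dots<t_n$ of $[0,1]$. Given a positive continuous weight $\rho$, the error of the best predictor based on $\mathbf t_n$ is
$$e_\rho^2(\mathbf t_n)=\int_0^1\var\big(X(t)\mid X(t_0),\dots,X(t_n)\big)\rho(t)\dd t .$$
The regular sequence generated by a positive continuous density $\psi$ is defined by $\int_0^{t_k}\psi=k/n$.

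\subsection{The methodology}

After a local rescaling the problem is posed on the line, where it makes sense for every real $\al>1$. Let $\La=\{x_j\}_{j\in\Z}$ be increasing, with $x_j\to\pm\infty$ as $j\to\pm\infty$. Gap number $j$ is $[x_j,x_{j+1}]$, and its length is written $1+u_j$. Let $H_\La$ be the set of $h\in H$ vanishing on $\La$, and
\begin{equation}\label{e21}
V_\La(t)=\sup_{h\in H_\La}\big\{2\re h(t)-\|h\|_T^2\big\}=\sup_{h\in H_\La\setminus\{0\}}\frac{|h(t)|^2}{\|h\|_T^2}.
\end{equation}
This is the dual form of the kriging variance. By the Cauchy--Schwarz inequality it is a lower bound for the mean square error
\begin{equation}\label{e22}
\frac1{2\pi}\int_\R\Big|e^{i\xi t}-\sum_ja_je^{i\xi x_j}\Big|^2\frac{\mathrm d\xi}{T(\xi)}
\end{equation}
of every linear predictor, and for $\La=\Z$ it is the infimum (Lemma~\ref{l52}). We write $V^R_\La(t)$ for the supremum over those $h\in H_\La$ with support in $(t-R,t+R)$. A dilation by $\gamma$ gives $V^{\gamma R}_{\gamma\La}(\gamma t)=\gamma^{\al-1}V^R_\La(t)$.

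The design $\La$ is \emph{periodic} if $x_{j+n}=x_j+L$ for all $j$, and it has \emph{density one} if $L=n$. The mean value of a periodic function is denoted by $\M$. For equal spacing, $\M(V_\Z)$ equals
\begin{equation}\label{e23}
c_\al=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\sum_{k\ne l}f_k(\theta)f_l(\theta)}{\sum_kf_k(\theta)}\dd\theta,\qquad f_k(\theta)=\frac1{T(\theta+2\pi k)} .
\end{equation}
The local departure from equal spacing is measured by
$$\dev_\La(t)=\min\Big(1,\ \max\big\{|u_j|:[x_j,x_{j+1}]\cap[t,t+1]\neq\emptyset\big\}\Big).$$
The proof that $\Z$ is optimal has two steps.

\smallskip
\emph{Step 1: an approximate inequality.} For large $\al$ we insert in \eqref{e21} the Blaschke product with zeros $\La$ in a strip of width $\al/\pi$, multiplied by a fixed window. On the edge of the strip the product has modulus one, and its winding number counts the points. These two facts give
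$$\M(V_\La)\ge c_\al\big(1-\epsilon_\al+\mathrm{const}\cdot\M(\dev_\La^2)\big)$$
at density one, where $\epsilon_\al$ decays faster than any power of $\al$. For $\al$ near $2$, Brownian test functions give a similar bound.

\smallskip
\emph{Step 2: removal of the error term.} Near equal spacing the error is an absolutely convergent power series in the $u_j$, with bounds polynomial in $\al$. Step 1 forces its quadratic part to be positive. The irregular stretches of a design are cut out and treated by Step 1. Each of them costs more than the error term and the cuts together.

\begin{rmrk}
Blaschke products are classical extremal functions in the recovery of analytic functions, see \citet{FM} and, for the strip, \citet{TOS}. Here they are applied to a class of finite smoothness. Weighing the cost of defects against elastic terms is familiar from crystallization proofs for pair potentials, such as that of \citet{Th}. We also use the modulation argument of \citet{CT} and a kernel algebra of the kind studied by \citet{Ja}.
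\end{rmrk}

\section{Optimality of equal spacing}\label{s3}

\begin{theo}\label{t31}
There are absolute constants $\varepsilon_0\in(0,1/2)$ and $\al_0>2$ with the following property. For every
$$\al\in\mathcal A:=(2-\varepsilon_0,2+\varepsilon_0)\cup[\al_0,\infty)$$
there is $a_\al>0$ such that each periodic design, with $n$ gaps in a period of length $L$, satisfies
\begin{equation}\label{e31}
\int_0^LV_\La(t)\dd t\ \ge\ c_\al\sum_{j=1}^n\big(1+\al u_j+a_\al\min(1,u_j^2)\big).
\end{equation}
In particular $\M(V_\La)\ge c_\al$ at density one, with equality only for the translates of $\Z$.
\end{theo}

No separation of the points and no bound on the gaps is assumed, and $a_\al$ does not depend on $n$.

\begin{rmrk}[What is not proved]\label{r31}
We expect \eqref{e31} to hold for all $\al>1$, but the proof gives it only on $\mathcal A$. The constants $\varepsilon_0$ and $\al_0$ could be extracted from the argument, and would be respectively very small and very large. No claim is made for a specific moderate value such as $\al=4$ or $\al=6$.
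\end{rmrk}

\section{Approximation of a sampled path}\label{s4}

We return to the process $X$ and define
$$J=\int_0^1(\lambda\rho)^{1/\al}(t)\dd t,\qquad \psi^*=\frac{(\lambda\rho)^{1/\al}}{J}.$$

\begin{theo}\label{t41}
Suppose that Assumption~\ref{h21} holds and that $\al\in\mathcal A$.
\begin{itemize}
\item[(a)] Uniformly over all designs $\mathbf t_n$, as $n\to\infty$,
$$n^{\al-1}e^2_\rho(\mathbf t_n)\ge c_\al J^\al\Big(1+\frac{a_\al}{n}\sum_{k=0}^{n-1}\min\big(1,[n\psi^*(t_k)(t_{k+1}-t_k)-1]^2\big)\Big)-o(1).$$
\item[(b)] The regular sequence $\mathbf t_n^*$ generated by $\psi^*$ is asymptotically optimal:
$$\lim_{n\to\infty}n^{2(r_0+\beta_0)}\inf_{\mathbf t_n}e_\rho^2(\mathbf t_n)=\lim_{n\to\infty}n^{2(r_0+\beta_0)}e_\rho^2(\mathbf t_n^*)=c_\al J^\al .$$
\end{itemize}
\end{theo}

By (a), all but $o(n)$ gaps of an asymptotically optimal design have length $(1+o(1))/(n\psi^*(t_k))$. The lower bound also holds when the $n+1$ points are chosen sequentially, because a Gaussian conditional variance depends on the chosen points and not on the observed values. When $d_0\rho$ is constant, the equidistant design is asymptotically optimal for all $\al\in\mathcal A$ at once, so it can be chosen before the smoothness is estimated.

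\begin{rmrk}[The price of point evaluations]
For a Mat\'ern process and $\rho=1$, the Karhunen--Lo\`eve eigenvalues are asymptotic to $\lambda k^{-\al}$ \citep{Wi}. The best $n$ linear measurements thus have squared error asymptotic to $\lambda n^{1-\al}/(\al-1)$. For $\al\in\mathcal A$, the best $n$ point values lose exactly the factor $(\al-1)c_\al$. This factor is $\pi^2/6$ at $\al=2$, and by \eqref{ecal} below it tends to $\pi/2$ as $\al\to\infty$.
\end{rmrk}

\section{Annexes}

\subsection{Proofs of section~\ref{s2}}

\begin{lma}\label{l51}
Assumption~\ref{h21} holds for the $r_0$-fold integrated fractional Brownian motion. It holds for a stationary process whose spectral density $f$ is such that $1/f$ is locally bounded and $|\xi|^\al f(\xi)$ has a finite positive limit at infinity. It is preserved under multiplication by a positive $C^\infty$ function.
\end{lma}

\begin{proof}
Condition (i) is standard; for products see \citet[Lemma~6.1]{BV}. Normalize $f$ so that the covariance is $(2\pi)^{-1}\int e^{i\xi t}f(\xi)\dd\xi$. Then $f\sim\lambda/T$, and
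$$\Big|\sum a_ih(s_i)\Big|^2\le\|h\|^2_{1/f}\var\Big(\sum a_iX(s_i)\Big)$$
by the Cauchy--Schwarz inequality. The same holds for the integrated fractional Brownian motion, with $f=\lambda/T$. Indeed, its spectral representation subtracts from $e^{i\xi s}$ the Taylor polynomial at $s=0$, and $h$ vanishes near $0$.

On functions supported in $[-1,1]$ the norms $\|\cdot\|_T$ and $\|\cdot\|_{1+T}$ are equivalent. So, by scaling, if $h$ is supported in $(t-\delta,t+\delta)$ and $\delta\to0$, then $\|h\|_2=o(\|h\|_T)$, and $\|(\phi-\phi(t))h\|_T=o(\|h\|_T)$ for smooth $\phi$. Since $1/f\le(1+\eta/2)T/\lambda+C_\eta$, the first bound gives (ii). The second shows that (ii) passes from $X$ to $X/\phi$.
\end{proof}

\emph{Conventions.} From now on $\al\ge3/2$ and $c=c_\al$. The letter $C$ denotes positive \emph{absolute} constants, which may change from line to line, and $C_k$ depends on $k$ only. A quantity is \emph{polynomially bounded} if it is at most $(2\al)^C$.

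\begin{lma}\label{l52}
\begin{itemize}
\item[(i)] $\|h\|_2\le C\|h\|_T$ for $h\in H_\Z$.
\item[(ii)] Let $G_\Z$ be the reproducing kernel of $(H_\Z,\|\cdot\|_T)$. Then the function $(1+|s-s'|)^2|G_\Z(s,s')|$ is polynomially bounded. Moreover $\M(V_\Z)=c$ and $1\le(\al-1)c\le2$.
\item[(iii)] If $\al=2(r_0+\beta_0)+1$, then $V_\Z(t)$ is the infimum of \eqref{e22} over the finitely supported weights that are exact for polynomials of degree at most $r_0$.
\end{itemize}
\end{lma}

\begin{proof}
Let $|\theta|\le\pi$, $\xi_k=\theta+2\pi k$, $F=\sum f_k$ and $F_*=F-f_0\le C$. A function $h\in H$ vanishes on $\Z$ exactly when $\sum_k\hat h(\xi_k)=0$ for almost every $\theta$. In that case $|\hat h(\xi_0)|^2\le F_*\sum_{k\ne0}T(\xi_k)|\hat h(\xi_k)|^2$. As $T(\xi_k)\ge1$ for $k\ne0$, this gives (i).

Put $m_s(\theta)=\sum f_le^{i\xi_ls}/F$. The function whose Fourier transform at $\xi_k$ is $f_k\,(e^{-i\xi_ks'}-\overline{m_{s'}})$ lies in $H_\Z$ and represents the evaluation at $s'$. Hence
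$$G_\Z(s,s')=\frac1{4\pi}\int_{-\pi}^\pi\sum_{k\ne l}\frac{f_kf_l}{F}\big(e^{i\xi_ks}-e^{i\xi_ls}\big)\big(e^{-i\xi_ks'}-e^{-i\xi_ls'}\big)\dd\theta .$$
Averaging $V_\Z(s)=G_\Z(s,s)$ gives \eqref{e23}. The integrand of \eqref{e23} lies between $F_*$ and $2F_*$, and $(2\pi)^{-1}\int F_*=1/(\al-1)$.

The integrand of $G_\Z$ is $2\pi$-periodic in $\theta$, and it is multiplied by $e^{ij\theta}$ when $s$ is replaced by $s+j$. For $k,l\ne0$,
$$\frac{f_0f_l}{F}=\frac{f_l}{1+T(\theta)F_*},\qquad\frac{f_kf_l}{F}=\frac{f_kf_l\,T(\theta)}{1+T(\theta)F_*},\qquad |f_l'|+|f_l''|\le C\al^2f_l .$$
So for $s,s'\in[0,1]$ this integrand has a second derivative in $L^1$, of polynomially bounded norm. Two integrations by parts complete (ii).

For (iii), let $a(\theta)=\sum a_je^{ij\theta}$. Then \eqref{e22} equals
$$V_\Z(t)+\frac1{2\pi}\int_{-\pi}^\pi F|a-m_t|^2\dd\theta .$$
It is finite for Lagrange interpolation of degree $r_0$, since $2r_0+2-\al>-1$. For the same reason $F|1-e^{i\theta}|^{2r_0+2}$ is integrable. Therefore the trigonometric polynomials divisible by $(1-e^{i\theta})^{r_0+1}$ are dense in $L^2(F\dd\theta)$. Adding them to the Lagrange weights preserves exactness.
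\end{proof}

\subsection{Auxiliary results}

Fix an even function $\chi$ with support in $(-1,1)$, such that $0\le\chi\le1$, $\chi=1$ on $[-\frac12,\frac12]$, and $|\hat\chi(v)|\le Ce^{-\sqrt{|v|}}$. A Gevrey cutoff has these properties. Put $\chi_R(s)=\chi(s/R)$.

\begin{lma}\label{l53}
Let $S=1+T$ or $S(\xi)=e^{\al(|\xi|/\pi-1)}$. For $R\ge\al^2$ and integers $k\ge1$,
$$\|(1-\chi_R)h\|_T\le C_kR^{-k}\|s^kh\|_S .$$
\end{lma}

\begin{proof}
Both weights satisfy $T(\xi+a)\le(1+|a|)^\al S(\xi)$. For the second, use $x+p\le e^{x-1}(1+ep)$ with $x=|\xi|/\pi$ and $p=|a|/\pi$. Since $\log(1+x)\le\sqrt x$, we get
$$\|e^{ivs/R}g\|_T\le e^{\sqrt{|v|}/2}\|g\|_S .$$
Taylor's formula gives $1-\chi(x)=-\frac{x^k}{(k-1)!}\int_0^1(1-\tau)^{k-1}\chi^{(k)}(\tau x)\dd\tau$. By Fourier inversion this is $x^k\int e^{ivx}\mu_k(\mathrm dv)$, where $\int e^{\sqrt{|v|}/2}|\mu_k|(\mathrm dv)<\infty$. Minkowski's inequality concludes.
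\end{proof}

The next lemma quantifies the screening effect.

\begin{lma}\label{l54}
If $\|h\|_2\le C\|h\|_T$ on $H_\La$, then $V_\La\le C$ and $0\le V_\La-V_\La^R\le C\al^4R^{-2}$ for all $R>0$.
\end{lma}

\begin{proof}
The first bound follows from $\int(1+T)^{-1}\le C$, and it settles the case $R<\al^2$. Take $t=0$, and let $v\in H_\La$ represent the evaluation at $0$. Then $\|v\|_{1+T}\le C$ and
$$2\re h(0)-\|h\|_T^2=V_\La(0)-\|h-v\|_T^2\qquad(h\in H_\La).$$
Multiplication by $e^{ias}$ preserves $H_\La$ and the value at $0$. So $v_a=e^{ias}v$ satisfies $(2\pi)^{-1}\int T(\xi-a)\hat h\,\overline{\hat v_a}=h(0)$ for $h\in H_\La$, and
$$\langle h,v_a-v\rangle_T=\frac1{2\pi}\int\big(T(\xi)-T(\xi-a)\big)\hat h\,\overline{\hat v_a}\dd\xi .$$
For $|a|\le1/\al$ we have $|T(\xi)-T(\xi-a)|\le C\al|a|(1+T(\xi))$ and $\|v_a\|_{1+T}\le C$. The choice $h=v_a-v$ yields $\|v_a-v\|_{1+T}\le C\al|a|$. Letting $a\to0$ gives $\|sv\|_{1+T}\le C\al$. By Lemma~\ref{l53}, $V_\La(0)-V_\La^R(0)\le\|(1-\chi_R)v\|_T^2\le C\al^2R^{-2}$ for $R\ge\al^2$.
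\end{proof}

Let $e_j(\La)$ and $e_j^R(\La)$ be the integrals of $V_\La$ and $V_\La^R$ over gap $j$.

\begin{lma}\label{l55}
There is an absolute constant $k_0$ such that, if $A\ge(2\al)^{k_0}$ and $\sup_j|u_j|\le1/(2A)$, then
\begin{gather}
e_j(\La)=c+\sum_{k\ge1}\sum_{\mathbf i\in\Z^k}p_{\mathbf i}\,u_{j+i_1}\cdots u_{j+i_k},\qquad\sum_{\mathbf i\in\Z^k}|p_{\mathbf i}|\le cA^k,\label{eser}\\
0\le e_j(\La)-e_j^R(\La)\le cAR^{-2}\qquad(R>0).\label{escr}
\end{gather}
The real coefficients $p_{\mathbf i}$ depend on $\al$ only.
\end{lma}

\begin{proof}
Let $\tau=(2\al)^{-k'}$, where $k'$ is a large absolute constant. Let $\mathcal W$ be the Banach algebra of power series in the variables $u_j$, with norm $\sum|\text{coefficient}|\,\tau^{\text{degree}}$. For $\mathcal W$-valued kernels whose variables range over $\R$ or $\Z$, put
$$[N]=\sup_{s,s'}\,(1+|s-s'|)^2\|N(s,s')\|_{\mathcal W}.$$
Composition with respect to Lebesgue or counting measure satisfies $[NN']\le C[N][N']$. Call a kernel \emph{small} if $[N]\le(2\al)^C\tau$ with $C$ independent of $k'$.

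The reproducing kernel of $(H,\|\cdot\|_{1+T})$ is $K(s-s')$, where $\hat K=1/(1+T)$. For real $\eta>-1$,
$$K((1+\eta)z)=\frac1{2\pi(1+\eta)}\int\frac{e^{i\xi z}\dd\xi}{1+(1+\eta)^{-\al}T(\xi)} .$$
The right side is holomorphic for $|\eta|\le1/(4\al)$, where $(1+\eta)^{-\al}$ has real part at least $1/2$ and modulus at most $2$. After two integrations by parts it is bounded there by $C\al^2(1+|z|)^{-2}$.

Let $x(\cdot)$ be the piecewise linear function with $x(j)=x_j$. Then $x(s)-x(s')=(1+\eta)(s-s')$, where $\eta$ is a convex combination of the $u_j$ with weights depending only on $s,s'$. By Cauchy's estimates, the kernel $k(s,s')=K(x(s)-x(s'))$ differs from $K(s-s')$ by a small kernel.

The matrix $(K(i-j))$ has the symbol $\sum_l(1+T(\theta+2\pi l))^{-1}\ge1/2$. The reciprocal of this symbol has a second derivative of polynomially bounded $L^1$ norm. So the inverse matrix has polynomially bounded norm $[\,\cdot\,]$. By a Neumann series, $(k(i,j))$ has an inverse $(q_{ij})$ which differs from it by a small kernel. In the coordinates $s,s'$, the reproducing kernel of $(H_\La,\|\cdot\|_{1+T})$ is
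$$k_\La(s,s')=k(s,s')-\sum_{i,j}k(s,i)\,q_{ij}\,k(j,s').$$
Thus $k_\La-k_\Z$ is small, and so is $\Delta(s,s')=k_\La(s,s')x'(s')-k_\Z(s,s')$.

The operator $k_\La x'$ on $L^2(x'\dd s)$ has norm $\sup_{H_\La}\|h\|_2^2/\|h\|_{1+T}^2$. For $\La=\Z$ this is at most $1-1/C$, by Lemma~\ref{l52}(i). The same then holds for $\La$, with another $C$, if $k'$ is large. Hence Lemma~\ref{l54} applies, and \eqref{escr} follows since $c\ge1/\al$.

The reproducing kernel $G_\La$ of $(H_\La,\|\cdot\|_T)$ satisfies the resolvent equation $G_\La=k_\La+k_\La x'G_\La$, which determines it in $L^2$. In particular $(I-k_\Z)^{-1}=I+G_\Z$, and
$$G_\La=\sum_{m\ge0}\big((I+G_\Z)\Delta\big)^m(I+G_\Z)k_\La .$$
By Lemma~\ref{l52}(ii) the series converges and $[G_\La]$ is polynomially bounded. So $e_0(\La)=(1+u_0)\int_0^1G_\La(s,s)\dd s$ has polynomially bounded norm in $\mathcal W$. This gives \eqref{eser} for $j=0$, and for all $j$ by translation.
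\end{proof}

\subsection{Proofs of section~\ref{s3}}

We shall use the elementary inequality
\begin{equation}\label{econv}
\gamma^\al-1-\al(\gamma-1)\ge C^{-1}\max(1,\gamma^\al)\min\big(1,(\gamma-1)^2\big),\qquad\gamma>0 .
\end{equation}
It suffices to check it for $\al=3/2$, because the left side divided by $\max(1,\gamma^\al)$ increases with $\al$.

In the next statement and its proof, $\epsilon_\al$ denotes quantities that do not depend on the design and are $O(\al^{-k})$ for every $k$.

\begin{pro}\label{p51}
For $\al$ large enough, every periodic design of density one satisfies
$$\M\big(V_\La^{\al^2}\big)\ge c\big(1-\epsilon_\al+C^{-1}\M(\dev_\La^2)\big).$$
\end{pro}

\begin{proof}
\textbf{A. The Blaschke product.} Doubling the period, we may suppose that $n$ is even. Let $w=\al/\pi$, $\kappa=\pi/(2w)$ and
$$B(z)=\prod_{j\le0}\tanh\kappa(z-x_j)\prod_{j>0}\tanh\kappa(x_j-z),\qquad b=e^{\al/2}B .$$
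The function $B$ is holomorphic for $|\mathrm{Im}\,z|<w$, has period $n$, and is real on $\R$. Its real zeros are the points of $\La$. Each factor has modulus one on the line $\mathrm{Im}\,z=-w/2$, and
$$U(t):=B(t-iw/2)=e^{i\varphi(t)},\qquad\varphi'(t)=\sum_j\frac{2\kappa}{\cosh2\kappa(t-x_j)} .$$
Each term of $\varphi'$ has integral $\pi$, so $\M(\varphi')=\pi$.

Write $U(t)=\sum_\xi U_\xi e^{i\xi t}$ with $\xi\in(2\pi/n)\Z$. The numbers $\nu_\xi=|U_\xi|^2$ form a probability distribution of mean $\M(\varphi')=\pi$. Let $\E_\nu$ be its expectation, and $Y=w(\xi-\pi)$. Shifting the contour gives
\begin{equation}\label{eb}
b(t)=\sum_\xi U_\xi e^{-Y/2}e^{i\xi t},\qquad\E_\nu Y=0 .
\end{equation}
As $b$ is real, $\nu_{-\xi}=e^{-2w\xi}\nu_\xi$. Define
$$\omega(y)=e^{-y}-1+y,\qquad D=\sum_{\xi\ge0}\nu_\xi\,\omega(Y),\qquad D^*=D+e^{-\al/4}.$$
The nonpositive frequencies are negligible:
\begin{equation}\label{eN}
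N:=\sum_{\xi\le0}\nu_\xi(1+|Y|)=\sum_{\xi\ge0}\nu_\xi e^{-2w\xi}(1+\al+w\xi)\le C\al e^{-\al/2}(1+D)\le\epsilon_\al D^* .
\end{equation}
Here we split the sum at $\xi=\pi/2$ and used $\omega(Y)\ge e^{\al/2}/2$ below this point. Since $\E_\nu(1-Y)=1$, Parseval's identity gives
\begin{equation}\label{eb2}
\M(b^2)=2\sum_{\xi>0}\nu_\xi\big(1-Y+\omega(Y)\big)+\nu_0e^\al\ge2+D-2N .
\end{equation}

Let $\omega_*(y)=\min(y^2,|y|)$ and $b_1=b-2\re U$. We claim that
\begin{equation}\label{eD}
\E_\nu\,\omega_*(Y)+\M\big(|U(\cdot+\tfrac12)-iU|^2\big)+\M(b_1^2)+\M\big((b''+\pi^2b)^2\big)\le CD^* .
\end{equation}
The first term is bounded by means of $\omega_*\le C\omega$ and \eqref{eN}. The second is $\E_\nu|e^{iY/(2w)}-1|^2\le C\,\E_\nu\,\omega_*(Y)$. For the third, write
$$b_1=2\re\Big(\sum_{\xi>0}U_\xi(e^{-Y/2}-1)e^{i\xi t}-\sum_{\xi\le0}U_\xi e^{i\xi t}\Big)+U_0e^{\al/2},$$
and use $(e^{-y/2}-1)^2\le C\omega(y)$ and $e^\al\le C\omega(-\al)$. For the fourth, note that $(\xi^2-\pi^2)^2e^{-Y}\le C\omega(Y)$ when $\xi\ge0$.

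\smallskip
\textbf{B. Control of the gaps.} Let $I=[t-3,t+4]$ and
$$\eta(t)^2=\int_I\Big((b''+\pi^2b)^2+b_1^2+|U(s+\tfrac12)-iU(s)|^2\Big)\dd s .$$
By variation of constants, $b(s)=a\sin\pi(s-s_0)+r(s)$ on $I$, for some real $a,s_0$, with $|r|+|r'|\le C\eta(t)$. Also
$$(\re U(s))^2+(\re U(s+\tfrac12))^2\ge1-2|U(s+\tfrac12)-iU(s)| .$$
If $\eta(t)$ is below a small absolute constant, it follows that $\int_Ib^2\ge1$, so $|a|\ge1/C$. Near $[t-2,t+3]$, the function $b$ then has exactly one zero within $C\eta(t)$ of each point of $s_0+\Z$, and no other zero. Thus $\dev_\La(t)\le C\eta(t)$. This bound is trivial for larger $\eta(t)$. By \eqref{eD},
\begin{equation}\label{edev}
\M(\dev_\La^2)\le CD^* .
\end{equation}

\smallskip
\textbf{C. The test functions.} Let $h_t(s)=b(s)g(s-t)$, where
$$\hat g(\theta)=\frac{\chi(2\theta/\pi)}{T(\pi+\theta)+T(\pi-\theta)} .$$
Then $h_t$ is real and lies in $H_\La$. Put
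$$\Phi(\sigma)=w\,g(w\sigma-iw/2),\qquad W_t(\sigma)=e^{-i\al\sigma}U(t+w\sigma)=\sum_\xi U_\xi e^{i\xi t}e^{iY\sigma}.$$
Moving the Fourier integral of $h_t$ to the line $\mathrm{Im}\,z=-w/2$ gives $|\hat h_t(\xi)|^2=e^{-y}|\widehat{W_t\Phi}(y)|^2$ with $y=w(\xi-\pi)$. Positive and negative frequencies contribute equally to $\|h_t\|_T^2$. Therefore
\begin{equation}\label{eh}
\|h_t\|_T^2=\frac2w\,\|W_t\Phi\|_\mu^2,\qquad\mu(y)=(1+y/\al)_+^\al\,e^{-y}.
\end{equation}
The weight $\mu$ is nearly constant:
\begin{equation}\label{emu}
0\le1-\mu(y)\le\min(1,y^2/\al),\qquad|\mu'(y)|=\frac{|y|}\al\Big(1+\frac y\al\Big)_+^{\al-1}e^{-y}\le\frac{C}{\sqrt\al}.
\end{equation}
Moreover
$$\hat\Phi(y)=\frac{e^{y/2}\chi(2y/\al)}{(1+y/\al)^\al+(1-y/\al)^\al}.$$
For $|y|\le\al/2$ the denominator is at least $e^{3|y|/4}$, and its $k$-th derivative is at most $C_k$ times itself in modulus. So $|\hat\Phi^{(k)}(y)|\le C_ke^{-|y|/4}$, and $\Phi$ is bounded in the Schwartz space uniformly in $\al$.

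We next truncate $h_t$. Let $S(\xi)=e^{w|\xi|-\al}$. The same contour shift gives
$$\|(s-t)^kh_t\|_S^2\le2w^{2k-1}\int|\sigma-i/2|^{2k}|\Phi(\sigma)|^2\dd\sigma\le C_k\al^{2k}.$$
By Lemma~\ref{l53}, multiplying $h_t$ by $\chi_{\al^2}(s-t)$ changes it by at most $\epsilon_\al$ in the norm $\|\cdot\|_T$. Also $\|h_t\|_T\le C$, by \eqref{eh}. We use $b(t)\chi_{\al^2}(s-t)h_t(s)$ as a test function and obtain
\begin{equation}\label{eV}
V_\La^{\al^2}(t)\ge b(t)^2\Big(c^*-\epsilon_\al+\frac2wZ(t)\Big),
\end{equation}
where $c^*=2g(0)-\frac2w\|\Phi\|_\mu^2$ and $Z(t)=\|\Phi\|_\mu^2-\|W_t\Phi\|_\mu^2$.

By the evenness of $\hat g$,
$$c^*=\frac1{2\pi}\int\frac{(2\chi-\chi^2)(2\theta/\pi)}{T(\pi+\theta)+T(\pi-\theta)}\dd\theta .$$
In \eqref{e23}, integrate over $[0,2\pi]$ instead. The terms $f_k$ with $k\ne0,-1$ have sum $O(2^{-\al})$, and dropping them changes the integrand by $O(2^{-\al})$. Hence
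\begin{equation}\label{ecal}
c=\frac1\pi\int_{-\pi}^{\pi}\frac{\mathrm d\theta}{T(\pi+\theta)+T(\pi-\theta)}+O(2^{-\al})=2c^*+O\big((4/5)^\al\big).
\end{equation}

\smallskip
\textbf{D. The term $Z$ is of lower order.} As $|W_t|=1$, we also have $Z(t)=\|W_t\Phi\|_{1-\mu}^2-\|\Phi\|_{1-\mu}^2$. By \eqref{emu}, $Z\ge-C/\al$.

Let $\Psi(y)=\|e^{iy\sigma}\Phi\|_\mu^2=(2\pi)^{-1}\int\mu(y+v)|\hat\Phi(v)|^2\dd v$. Then $\M(Z)=\E_\nu(\Psi(0)-\Psi(Y))$. By \eqref{emu} and one integration by parts, $|\Psi'|+|\Psi''|\le C\al^{-1/2}$. Since $\E_\nu Y=0$,
$$|\M(Z)|\le C\al^{-1/2}\,\E_\nu\,\omega_*(Y)\le C\al^{-1/2}D^* .$$

Next, $|Z(t)|\le2\|\Phi\|_2\,\|(W_t-U(t))\Phi\|_{1-\mu}$. The function $(e^{iY\sigma}-1)\Phi$ has $L^2$ norm at most $C$, and its derivative has $L^2$ norm at most $C|Y|$. By Parseval's identity in $t$ and \eqref{emu},
$$\M(Z^2)\le C\,\E_\nu\|(e^{iY\sigma}-1)\Phi\|_{1-\mu}^2\le C\,\E_\nu\min(1,Y^2/\al)\le C\al^{-1/2}D^* .$$

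Since $\hat\Phi$ is supported in $[-\al/2,\al/2]$, the periodic function $Z$ has only frequencies $|\xi|\le\pi$. For these, $|e^{i\xi/2}+1|\ge\sqrt2$. By \eqref{eD}, $U^2(\cdot+\frac12)+U^2$ has mean square at most $CD^*$. Hence so does the part of $U^2$ with frequencies in $[-\pi,\pi]$, and $|\M(U^2Z)|\le C\al^{-1/4}D^*$.

Now $b^2=2+2\re U^2+4b_1\re U+b_1^2$. We apply the Cauchy--Schwarz inequality to the third term and $Z\ge-C/\al$ to the fourth. This gives
$$\M(b^2Z)\ge-C\al^{-1/4}D^* .$$

\smallskip
\textbf{Conclusion.} Average \eqref{eV} and use \eqref{eN}, \eqref{eb2}, \eqref{ecal} and $1/w\le\pi c$. For large $\al$ we get $\M(V_\La^{\al^2})\ge c(1-\epsilon_\al+D/4)$. The result follows from \eqref{edev}.
\end{proof}

The second proposition turns such an approximate inequality into an exact one.

\begin{pro}\label{p52}
There is an absolute constant $k_1$ with the following property. Let $\al\ge3/2$ and $A\ge(2\al)^{k_1}$. Suppose that every periodic design of density one satisfies
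\begin{equation}\label{eP}
\M(V_\La^A)\ge c\big(1-A^{-67}+A^{-1}\M(\dev_\La^2)\big).
\end{equation}
Then \eqref{e31} holds with $a_\al=A^{-67}$.
\end{pro}

\begin{proof}
We take $k_1\ge k_0$ so large that $A$ exceeds the absolute constants met below. Set
$$\delta=A^{-5},\qquad\delta_1=A^{-26},$$
and let $R$ be an even integer in $[A^{13},2A^{13}]$. Gap $j$ is called \emph{bad} if $|u_j|>\delta$, and \emph{quiet} if $|u_j|\le\delta_1$. The excess of a periodic design is
$$\Ex(\La)=\sum_{j=1}^n\big(e_j(\La)-c-\al cu_j\big).$$
We write $\Ex^{\mathrm{loc}}(\La)\le\Ex(\La)$ for the same sum with $e_j^{R/4}$ in place of $e_j$.

\smallskip
\textbf{A. Designs without bad gaps.} We show that these satisfy
\begin{equation}\label{eA}
\Ex(\La)\ge\frac c{4A}\sum_{j=1}^nu_j^2 .
\end{equation}
For constant $u$ we have $e_j=c(1+u)^\al$, so $\sum_{i\in\Z}p_i=\al c$ in \eqref{eser}. The linear terms of $\Ex$ therefore cancel. By the Cauchy--Schwarz inequality, the terms of degree at least three contribute at most $2cA^3\delta\sum u_j^2=2cA^{-2}\sum u_j^2$ in modulus. The quadratic part is diagonal in the discrete Fourier basis. Its multiplier is
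$$Q(\theta)=\sum_{i_1,i_2}p_{(i_1,i_2)}\cos(i_1-i_2)\theta,$$
which is continuous and does not depend on $n$.

Apply \eqref{eP} to $u_j=\delta\cos j\theta$, with $\theta\in2\pi\mathbb Q\setminus\pi\Z$. This design has density one, $\sum u_j^2=n\delta^2/2$, and $n\M(\dev_\La^2)\ge\frac12\sum u_j^2$. We obtain
$$Q(\theta)\ge c\Big(\frac1{2A}-2A^{-57}-2A^{-2}\Big)\ge\frac c{3A}.$$
By continuity this holds for all $\theta$, and \eqref{eA} follows.

\smallskip
\textbf{B. Designs without long quiet runs.} Suppose that $\La$ has a bad gap, and no $4R$ consecutive quiet gaps. We show that
\begin{equation}\label{eB}
\Ex^{\mathrm{loc}}(\La)\ge C^{-1}c\,\big(A^{-11}+nA^{-66}\big).
\end{equation}
Let $\gamma=L/n$. If $\gamma>50$, add points periodically until the mean gap lies in $[25,50]$. This can only lower $V^{R/4}$. Since $R/4\ge50A$, scaling and \eqref{eP} give $\int_0^LV_\La^{R/4}\ge\frac12cL\,25^{\al-1}\ge(\al+1)cL$. So $\Ex^{\mathrm{loc}}(\La)\ge cL\ge cn$.

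If $\gamma\le50$, put $m=\max(1,\gamma^\al)$. Applying \eqref{eP} to $\La/\gamma$ gives $\Ex^{\mathrm{loc}}(\La)\ge c(P-nmA^{-67})$, where
$$P=n\big(\gamma^\al-1-\al(\gamma-1)\big)+A^{-1}n\gamma^\al\M(\dev^2_{\La/\gamma}).$$
We claim that
\begin{equation}\label{eG}
P\ge\frac{\delta^2}{CA}\qquad\text{and}\qquad P\ge\frac{nm\,\delta_1^2}{CAR}.
\end{equation}
Let $\eta=\delta$ for the first bound and $\eta=\delta_1$ for the second. If $|\gamma-1|\ge\eta/4$, the bound follows from \eqref{econv}. Otherwise $\gamma^\al\in[\frac12,2]$, and each gap with $|u_j|>\eta$ forces $\dev_{\La/\gamma}\ge\eta/2$ on $[x_j/\gamma-1,x_{j+1}/\gamma]$. For $\eta=\delta$ there is such an interval, so $n\M(\dev^2_{\La/\gamma})\ge\delta^2/4$. For $\eta=\delta_1$ these intervals have length at least $1$ and leave holes of length at most $8R$, so $\M(\dev^2_{\La/\gamma})\ge\delta_1^2/(CR)$. This proves \eqref{eG}. The second bound is at least $nmA^{-66}/C$, so it absorbs the term $nmA^{-67}$, and \eqref{eB} follows.

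\smallskip
\textbf{C. Two comparisons.} Let $\La_1$ have no bad gap, and let $\La_2$ be any design with the same $u_i$ for $|i-j|\le d$, where $d\ge1$. Then $e_j^{d/2}$ is the same for both, and \eqref{escr} gives
\begin{equation}\label{eC1}
e_j(\La_2)\ge e_j(\La_1)-4cAd^{-2}.
\end{equation}
Next, suppose that the gaps $i$ with $|i-j|\le R/2$ of some design are quiet. Replacing all other gaps by unit gaps does not change $e_j^{R/4}$. So \eqref{eser} and \eqref{escr} give
\begin{equation}\label{eC2}
\big|e_j^{R/4}-c\big|\le CcA(\delta_1+R^{-2}).
\end{equation}

\smallskip
\textbf{D. The general case.} Call $x_k$ a \emph{cut point} if the $R$ gaps on each side of it are quiet. By A and B, we may suppose that $\La$ has both bad gaps and cut points. A \emph{defect} is a block of gaps between two consecutive cut points which contains a bad gap.

Let $\mathcal D$ be a defect, with $n_{\mathcal D}$ gaps. It begins and ends with $R$ quiet gaps. It has no interior cut point, so it does not contain $2R$ consecutive quiet gaps. Hence its periodic repetition $\La_{\mathcal D}$ satisfies the hypotheses of B. Let $\La'$ be obtained from $\La$ by giving length one to every gap of every defect. It has no bad gap. We keep the numbering of the gaps in $\La'$ and $\La_{\mathcal D}$.

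Let $d_j$ be the number of gaps lying between gap $j$ and the nearest endpoint of a defect. Put $r_j=CcA(\delta_1+R^{-2})$ if $d_j<R/2$, and $r_j=4cAd_j^{-2}$ otherwise. Then
\begin{equation}\label{eglue}
e_j(\La)\ge e_j(\La')-r_j+\begin{cases}e_j^{R/4}(\La_{\mathcal D})-c&\text{if gap $j$ lies in the defect }\mathcal D,\\0&\text{if it lies in no defect.}\end{cases}
\end{equation}
There are three cases to check.
\begin{itemize}
\item[-] If $d_j<R/2$, then \eqref{eC2} applies to $\La$, to $\La'$ and, when gap $j$ lies in $\mathcal D$, to $\La_{\mathcal D}$. We conclude with $e_j(\La)\ge e_j^{R/4}(\La)$ and with \eqref{escr} for $\La'$.
\item[-] If $d_j\ge R/2$ and gap $j$ lies in no defect, use \eqref{eC1} with $\La_1=\La'$ and $\La_2=\La$.
\item[-] If $d_j\ge R/2$ and gap $j$ lies in $\mathcal D$, then $e_j(\La)\ge e_j^{R/4}(\La)=e_j^{R/4}(\La_{\mathcal D})$. Also $e_j(\La')\le c+r_j$, by \eqref{eC1} with $\La_1=\La'$ and $\La_2=\Z$.
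\end{itemize}
The $r_j$ add up to at most $CcA(R\delta_1+R^{-1})\le CcA^{-12}$ per defect. We sum \eqref{eglue} over a period. The terms $\al cu_j$ split exactly between $\La'$ and the defects, so
$$\Ex(\La)\ge\Ex(\La')+\sum_{\mathcal D}\big(\Ex^{\mathrm{loc}}(\La_{\mathcal D})-CcA^{-12}\big),$$
where $\mathcal D$ runs over the defects of one period. By \eqref{eB}, each term of the sum is at least $cA^{-67}n_{\mathcal D}$. With \eqref{eA} for $\La'$, this gives $\Ex(\La)\ge cA^{-67}\sum_j\min(1,u_j^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t31}]
For large $\al$, Proposition~\ref{p51} implies \eqref{eP} with $A=(2\al)^{k_1}$, and Proposition~\ref{p52} applies.

Now let $\al\in[\frac32,\frac52]$, and let $A\ge5^{k_1}$ be a large absolute constant. For $t\in(0,1)$, put $h_t(s)=\pi^2(\min(s,t)-st)$ on $[0,1]$ and $h_t=0$ elsewhere. Let
$$c'_\al=\int_0^1\big(2h_t(t)-\|h_t\|_T^2\big)\dd t .$$
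For $\al=2$ we have $h_t=G_\Z(\cdot,t)$, so $c_2'=c_2=\pi^2/6$. Both $c_\al$ and $c'_\al$ are continuous in $\al$ by dominated convergence; for the latter, note that $|\hat h_t(\xi)|\le C/(1+\xi^2)$. Thus $c'_\al\ge c_\al(1-A^{-67})$ for $\al$ near $2$.

Use these test functions, rescaled, in each gap. A gap longer than $50$ is first divided into pieces with lengths in $[25,50]$. For a gap of length $\gamma=1+u_j$ we get
$$e_j^A\ge c'_\al\,\gamma\min(\gamma,25)^{\al-1}\ge c'_\al\Big(1+\al u_j+C^{-1}(1+\gamma)\min(1,u_j^2)\Big).$$
The second inequality uses \eqref{econv} if $\gamma\le25$, and $25^{\al-1}\ge2(\al+1)$ otherwise. Finally $\int_0^L\dev_\La^2\le\sum_j(2+u_j)\min(1,u_j^2)$. Summing over a period gives \eqref{eP} for $\al$ near $2$, and Proposition~\ref{p52} applies again.
\end{proof}

\subsection{Proofs of section~\ref{s4}}

\begin{proof}[Proof of Theorem~\ref{t41}]
(a) Fix $\eta>0$ and divide $[0,1]$ into $p$ intervals $I$ of length $1/p$. Let
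$$w_I=\min_I\lambda\rho,\qquad J_p=\frac1p\sum_Iw_I^{1/\al},\qquad\gamma_I=\frac{J_p}{n\,w_I^{1/\al}} .$$
Then $w_I\gamma_I^\al=(J_p/n)^\al$ and $\sum_I(p\gamma_I)^{-1}=n$.

Add to $\mathbf t_n$ the grid of step $1/(p\lceil\eta n/p\rceil)$. Let $\La_I$ be the periodic repetition of the points now in $I$, with $m_I$ gaps per period. Then $\sum m_I\le(1+\eta)n+p+1$.

Let $R_n=n^{-1/2}$. For large $n$, and $t\in I$ at distance more than $R_n$ from the ends of $I$, Assumption~\ref{h21}(ii) gives
$$\var\big(X(t)\mid X(t_0),\dots,X(t_n)\big)\ge(1+\eta)^{-1}\lambda(t)\,V_{\La_I}^{R_n}(t).$$
The design $\La_I$ contains a lattice of step at most $1/(\eta n)$. By Lemma~\ref{l52}(i), Lemma~\ref{l54} and scaling, $V_{\La_I}=O(n^{1-\al})$ and $V_{\La_I}-V_{\La_I}^{R_n}=O(n^{-\al})$, uniformly in $\mathbf t_n$. Therefore
$$(1+\eta)\,e_\rho^2(\mathbf t_n)\ge\sum_Iw_I\int_IV_{\La_I}\dd t-o(n^{1-\al}).$$
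Apply \eqref{e31} to $\La_I/\gamma_I$, whose gaps have lengths $1+u_{I,j}$. The sum on the right is at least
$$c\Big(\frac{J_p}n\Big)^\al\Big(\al n-(\al-1)\sum_Im_I+a_\al\sum_{I,j}\min(1,u_{I,j}^2)\Big).$$
All but $\eta n+O(p)$ gaps $[t_k,t_{k+1}]$ are gaps of some $\La_I$, with $1+u_{I,j}=n(t_{k+1}-t_k)w_I^{1/\al}/J_p$. As $p\to\infty$, we have $J_p\to J$, and $w_I^{1/\al}/(J_p\psi^*(t))\to1$ uniformly in $I$ and $t\in I$. The function $x\mapsto\min(1,(x-1)^2)$ is uniformly continuous in $\log x$. Letting $n\to\infty$, then $p\to\infty$ and $\eta\to0$, proves (a).

\smallskip
(b) By (a), only an upper bound for $\mathbf t_n^*$ is needed. For $\tau\in(0,1)$, let $k=\lfloor n\tau\rfloor$ and $\Delta=t_{k+1}-t_k$, and define $t$ by $\int_0^t\psi^*=\tau$. Then $t_k\to t$ and $n\Delta\to1/\psi^*(t)$. Let $v_n(\tau,s)$ be $\Delta^{1-\al}$ times the conditional variance of $X(t_k+s\Delta)$. We have
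\begin{equation}\label{eup}
n^{\al-1}e_\rho^2(\mathbf t_n^*)=\int_0^1\!\!\int_0^1(n\Delta)^\al\rho(t_k+s\Delta)\,v_n(\tau,s)\dd s\dd\tau .
\end{equation}
Let $z_j=(t_{k+j}-t_k)/\Delta$, so that $z_j\to j$. Let $Y_n$ be the $r_0$-fold primitive, from $0$, of
$$\sigma\mapsto\Delta^{-\beta_0}\big(X^{(r_0)}(t_k+\sigma\Delta)-X^{(r_0)}(t_k)\big).$$
Suppose that weights $a_j$ on the points $z_j$ are exact at $s$ for polynomials of degree at most $r_0$. Taylor's formula then gives
$$X(t_k+s\Delta)-\sum_ja_jX(t_{k+j})=\Delta^{r_0+\beta_0}\Big(Y_n(s)-\sum_ja_jY_n(z_j)\Big).$$
With Lagrange weights on $r_0+1$ neighbouring points, Assumption~\ref{h21}(i) shows that $v_n$ is uniformly bounded. The same assumption shows that the covariance of $Y_n$ converges, locally uniformly, to that of the integrated fractional Brownian motion with spectral density $\lambda(t)/T$.

Take finitely supported weights as in Lemma~\ref{l52}(iii). Changing $r_0+1$ of them by $o(1)$ makes them exact on the points $z_j$. Hence $\limsup_nv_n(\tau,s)\le\lambda(t)V_\Z(s)$. Fatou's lemma in \eqref{eup} gives
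$$\limsup_{n\to\infty}n^{\al-1}e_\rho^2(\mathbf t_n^*)\le c\int_0^1\lambda\rho\,(\psi^*)^{1-\al}\dd t=cJ^\al .\qedhere$$
\end{proof}

\end{document}
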